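# A direct proof of the Neeb–Vizman integration theorem for abstract hamiltonian actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb and Vizman proved that the central and abelian Lie algebra extensions attached to an abstract hamiltonian action integrate to Lie group extensions when the period group is discrete. Their proof rests on the obstruction theory for extensions of infinite-dimensional Lie groups. We give a short, self-contained proof in the same generality. It imitates the construction of the fundamental group, recording the area of each homotopy. The momentum map shows that sliding a loop along a path sweeps out zero area, and one differentiation under the integral sign gives the smooth structure.

## 1. The theorem

Lie groups are modelled on Hausdorff locally convex spaces, as in [Mi, GN]. We assume no exponential function, regularity or paracompactness.

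The setting is that of [NV, §3]. Let $\mathfrak h$ be a topological Lie algebra, $V$ a Mackey complete topological $\mathfrak h$-module, and $\omega\in C^2(\mathfrak h,V)$ a continuous cochain. The Lie algebra $\mathfrak{ham}(\mathfrak h,\omega)$ consists of those $\xi\in\mathfrak h$ with
$$i_\xi d_{\mathfrak h}\omega=0\qquad\text{and}\qquad i_\xi\omega=d_{\mathfrak h}v\ \text{ for some }v\in V.$$
The vectors $v$ that occur form the subspace $V_\omega$. We are given:

- a connected Lie group $G$ with Lie algebra $\mathfrak g$;
- a continuous homomorphism $\zeta:\mathfrak g\to\mathfrak{ham}(\mathfrak h,\omega)$;
- an *abstract hamiltonian action*, that is, a smooth linear action of $G$ on $V$ with derived action $X.v=\zeta(X).v$;
- a *momentum map*, that is, a continuous linear map $J:\mathfrak g\to V$ with $d_{\mathfrak h}(JX)=i_{\zeta X}\omega$.

Put
$$\mathfrak z=V^{\mathfrak h},\qquad \omega_{\mathfrak g}=\zeta^*\omega,\qquad \tau(X,Y)=X.JY-J[X,Y].$$
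A $V$-valued cochain $\alpha$ on $\mathfrak g$ defines a differential form on $G$ by $\alpha^{\rm eq}(gX_1,\dots,gX_k)=g.\alpha(X_1,\dots,X_k)$. For a 2-cocycle $\alpha$, the *period group* $\Pi_\alpha$ consists of the integrals of $\alpha^{\rm eq}$ over smooth maps $S^2\to G$. If $\alpha$ takes values in a submodule $W$, then $W\rtimes_\alpha\mathfrak g$ denotes $W\times\mathfrak g$ with the bracket
$$[(w,X),(w',Y)]=\big(X.w'-Y.w+\alpha(X,Y),\,[X,Y]\big).$$
We write $W\times_\alpha\mathfrak g$ when the action is trivial. Lie group extensions are required to be smooth principal bundles.

**Theorem** ([NV, Theorem 3.2]). *We have $\Pi_\tau=\Pi_{\omega_{\mathfrak g}}\subseteq\mathfrak z$. Suppose that this group $\Pi$ is discrete, and put $Z=\mathfrak z/\Pi$.*

1. *There is a central Lie group extension $\widehat G$ of $G$ by $Z$ integrating $\mathfrak z\times_\tau\mathfrak g$.*
2. *Let $W\subseteq V$ be a subspace that contains $\mathfrak z+J(\mathfrak g)$ and is invariant under $G$ and $\mathfrak g$. Then*
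$$\widehat G_{\rm ab}=\big((W/\Pi)\rtimes\widehat G\big)\big/\{(z,z^{-1}):z\in Z\}$$
*is an abelian Lie group extension of $G$ by the smooth $G$-module $W/\Pi$, integrating $W\rtimes_{\omega_{\mathfrak g}}\mathfrak g$.*

In [NV], part 2 is stated for $W=V_\omega$. That statement presupposes that $G$ preserves $V_\omega$, since otherwise the semidirect product is undefined. Whenever $G$ preserves $V_\omega$, this choice of $W$ satisfies our hypotheses. Section 4 shows that the invariance is not automatic.

## 2. Earlier proofs and what is new

In finite dimensions, Tuynman and Wiegerinck [TW] characterized integrable central extensions by discrete periods and the existence of a momentum map; see also [N96]. For locally convex groups, Neeb proved that a cocycle integrates if its period group is discrete and its flux homomorphism vanishes [N02; N04, Theorem 6.7]. He constructs a locally smooth group cocycle on the universal cover $\widetilde G$, builds a Lie group from these local data, and uses the flux to descend to $G$.

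The proof in [NV] invokes this theorem. To show that the flux vanishes, it first integrates the adjoint action on $\mathfrak z\times_\tau\mathfrak g$ by means of a group 1-cocycle, and then invokes [N02, Proposition 7.6].

More geometric constructions are known for simply connected groups. Pressley and Segal [PS, Chapter 4] describe the extension by concatenating paths; see also [TL]. Hekmati [H] and Vizman [V] use the pointwise product of paths, twisted by a group cocycle. These constructions give an extension of $\widetilde G$ by $Z$, so the descent to $G$ remains to be done. Related constructions produce Lie 2-groups [WZ] and diffeological groupoids [IZ].

The contribution of this note is the proof. It makes two simplifications.

- **The fundamental group is handled by one explicit homotopy** (Lemma 1). Its area vanishes by the product rule and the definition of $\tau$. This replaces the lifted adjoint action, the flux homomorphism and the theorems relating them to descent.
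- **All smoothness follows from one observation** (Lemma 2). It gives the chart changes, multiplication and inversion together, on all of $\widehat G$. We need no theorem on globalizing local Lie group data, no prequantum bundle and no manifold structure on a path space.

The proof also needs no universal cover, group cocycle identity, singular homology or smoothing of continuous maps.

Several ingredients are borrowed. Step 1 below is the concatenation construction of [PS], applied to homotopy classes. The homotopy in Lemma 1 is the classical one showing that the fundamental group of a topological group is abelian. The relation between commutators and areas appears in [N04, Corollary 6.5], and splitting by divisibility appears in [NV, §4].

Apart from basic calculus, including Stokes' theorem on $S^2$ and the square, we use three textbook facts.

**(A)** If $\mathfrak z$ is Mackey complete, $N$ is a manifold and $k:N\times[0,1]^2\to\mathfrak z$ is smooth, then $\iint k(n,s,t)\,ds\,dt$ exists and is smooth in $n$. Its derivatives are computed under the integral sign. (See [GN, Chapter 1].)

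**(B)** In a chart of a Lie group centred at the identity,
$$(\varepsilon X)(\varepsilon Y)=\varepsilon(X+Y)+\varepsilon^2B(X,Y)+O(\varepsilon^3),$$
and the Lie bracket is $B(X,Y)-B(Y,X)$. (See [Mi].)

**(C)** If $Z$ is a divisible subgroup of an abelian group $K$, then $K=Z\times D$ for some subgroup $D$.

## 3. The proof

### Preliminaries

The definition of $J$ gives
$$\omega_{\mathfrak g}(X,Y)=Y.JX=-X.JY,\tag{1}$$
so $\tau$ is alternating. Cartan's formula gives $\mathcal L_{\zeta X}\omega=0$. Hence
$$d_{\mathfrak h}v=i_\xi\omega\quad\Longrightarrow\quad d_{\mathfrak h}(X.v)=\mathcal L_{\zeta X}i_\xi\omega=i_{[\zeta X,\xi]}\omega.\tag{2}$$
Taking $v=JY$ and $\xi=\zeta Y$ shows that $d_{\mathfrak h}(X.JY)=d_{\mathfrak h}(J[X,Y])$. Thus $\tau$ takes values in $\mathfrak z$.

The subspace $\mathfrak z$ is closed, hence Mackey complete. It is fixed pointwise by $G$, because $\mathfrak g$ annihilates it and $G$ is connected. Therefore
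$$\Omega:=\tau^{\rm eq}$$
is a left invariant $\mathfrak z$-valued 2-form. Evaluating on left invariant vector fields and using (1), we find
$$dJ^{\rm eq}(gX,gY)=g.(X.JY-Y.JX-J[X,Y])=(\Omega-\omega_{\mathfrak g}^{\rm eq})(gX,gY).$$
Stokes' theorem now gives $\Pi_{\omega_{\mathfrak g}}=\Pi_\tau\subseteq\mathfrak z$.

We write $Z$ multiplicatively, with quotient map $e:\mathfrak z\to Z$. Fix a smooth nondecreasing function $\phi:\mathbb R\to[0,1]$ with $\phi(t)=0$ for $t\le1/3$ and $\phi(t)=1$ for $t\ge2/3$.

### Step 1. The group of paths

A *path* is a smooth map $a:\mathbb R\to G$ with $a(t)=1$ for $t\le0$ and $a(t)=a(1)$ for $t\ge1$. It is a *loop* if $a(1)=1$. Denote the constant path by $\mathbf 1$, and define
$$(a*b)(t)=a(2t)\,b(2t-1),\qquad \bar a(t)=a(1)^{-1}a(1-t).$$
A family of paths $(a_n)_{n\in N}$ is *smooth* if $(n,t)\mapsto a_n(t)$ is smooth. Both operations preserve smooth families.

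A *homotopy* from $a_0$ to $a_1$ is a smooth family $H(s,t)=a_s(t)$, $0\le s\le1$, with $a_s(1)$ independent of $s$. Put
$$\operatorname{area}H=\int_0^1\!\!\int_0^1\Omega(\partial_sH,\partial_tH)\,ds\,dt\in\mathfrak z.$$
Replacing $s$ by $\phi(s)$ does not change the area. After this replacement, homotopies can be performed one after another, and their areas add. Reversing $s$ changes the sign of the area. So we obtain an equivalence relation on $Z\times\{\text{paths}\}$ by declaring
$$(z,b)\sim\big(z\,e(\operatorname{area}H),\,a\big)\quad\text{for each homotopy $H$ from $a$ to $b$.}$$
Let $E$ be the set of classes, and write $z[a]$ for the class of $(z,a)$. Thus
$$[b]=e(\operatorname{area}H)\,[a].\tag{3}$$

If $(a_s)$ and $(b_s)$ are homotopies, the area of $(a_s*b_s)$ is the sum of their areas, because $\Omega$ is left invariant. Hence
$$z[a]\cdot z'[b]=zz'[a*b]$$
is a well-defined product on $E$.

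This product makes $E$ a group, because the usual homotopies proving the group axioms have rank at most one, and hence area zero. Explicitly:

- The homotopy $a\big(\tfrac{4t}{1+s}\big)\,b(4t-1-s)\,c\big(\tfrac{4t-2-s}{2-s}\big)$ joins $(a*b)*c$ to $a*(b*c)$. At each point at most one factor has nonzero differential.
- The homotopy $a((1+s)t)$ joins $a$ to $a*\mathbf 1$.
- The homotopy $a((1-s)t+s\phi(t))$ joins $a$ to $a\circ\phi$, and $a\big(s\phi(2t)-s\phi(2t-1)\big)$ joins $\mathbf 1$ to $(a\circ\phi)*(\bar a\circ\phi)$. Hence $[a][\bar a]=[\mathbf 1]$.

If $H$ is a homotopy from $\mathbf 1$ to $\mathbf 1$, then $H(\phi(s),t)$ is a smooth map $\mathbb R^2\to G$ equal to $1$ outside the unit square. It extends smoothly to $S^2$, so its area lies in $\Pi$. Therefore $z\mapsto z[\mathbf 1]$ embeds $Z$ as a central subgroup of $E$.

The endpoint map $E\to G$, $z[a]\mapsto a(1)$, is a homomorphism. It is onto because $G$ is connected. Its kernel is
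$$K=\{z[\ell]: z\in Z,\ \ell\text{ a loop}\}.$$

### Step 2. Loops are central

**Lemma 1.** *For every path $a$ and every loop $\ell$, we have $[a][\ell]=[\ell][a]$.*

*Proof.* Let $F(u,v)=a(u)\ell(v)$. Its left logarithmic derivatives are
$$P=F^{-1}\partial_uF=\operatorname{Ad}(\ell(v))^{-1}\big(a(u)^{-1}a'(u)\big),\qquad Q=F^{-1}\partial_vF=\ell(v)^{-1}\ell'(v).$$
We have $\partial_vP=-[Q,P]$. Since $G$ fixes $\mathfrak z$, the product rule gives
$$\partial_v\big(\ell(v).JP\big)=\ell(v).\big(Q.JP-J[Q,P]\big)=\tau(Q,P)=-\Omega(\partial_uF,\partial_vF).$$
As $\ell(0)=\ell(1)=1$, the function $\ell(v).JP$ has the same value at $v=0$ and $v=1$. Consequently $\int_{[0,1]^2}F^*\Omega=0$.

Now slide the loop along the path:
$$H(s,t)=F(2t-1+s,\;2t-s).$$
This is a homotopy from $\ell*a$ to $a*\ell$. The affine substitution maps the unit square bijectively onto a parallelogram containing $[0,1]^2$, and $F^*\Omega$ vanishes outside $[0,1]^2$. So $\operatorname{area}H=0$, and (3) gives the claim. ∎

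Thus $K$ is central in $E$, and in particular abelian. The group $Z$ is divisible, so (C) gives $K=Z\times D$. Define
$$\widehat G=E/D.$$
This is a central extension of $G$ by $Z$ as an abstract group. Write $\langle a\rangle$ for the image of $[a]$ in $\widehat G$. If $\ell$ is a loop, then $\langle\ell\rangle\in Z$.

### Step 3. The smooth structure

**Lemma 2.** *For every smooth family of loops $(\ell_n)_{n\in N}$, the map $N\to Z$, $n\mapsto\langle\ell_n\rangle$, is smooth.*

*Proof.* The claim is local, so let $N$ be a convex open neighbourhood of $0$ in a locally convex space. Then $H_n(s,t)=\ell_{sn}(t)$ is a homotopy from $\ell_0$ to $\ell_n$. By (3),
$$\langle\ell_n\rangle=e(\operatorname{area}H_n)\,\langle\ell_0\rangle,$$
which is smooth in $n$ by (A). ∎

Identify a neighbourhood of $1\in G$ with a convex open neighbourhood $U_0$ of $0\in\mathfrak g$, using a chart centred at $1$ whose differential there is the identity. For $x\in U_0$, let $r_x(t)=\phi(t)x$ be the radial path.

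A *path section* over an open set $U\subseteq G$ is a map $\sigma(x)=\langle a_x\rangle$, where $(a_x)_{x\in U}$ is a smooth family with $a_x(1)=x$. Path sections exist near every $g\in G$: choose a path $a$ ending at $g$, and put $a_x=a*r_{g^{-1}x}$. Each path section gives a bijection
$$Z\times U\to\widehat G|_U,\qquad (z,x)\mapsto z\,\sigma(x).\tag{4}$$

For path sections $\sigma_1,\sigma_2,\sigma_3$, consider the $Z$-valued functions
$$\sigma_1(x)\sigma_2(x)^{-1},\qquad \sigma_1(x)\sigma_2(y)\sigma_3(xy)^{-1},\qquad \sigma_1(x)^{-1}\sigma_2(x^{-1})^{-1}\tag{5}$$
on their open domains. Each is represented by a smooth family of loops, built by concatenation and reversal. By Lemma 2, all three are smooth.

Smoothness of the first shows that the maps (4) form the atlas of a smooth principal $Z$-bundle. Its total space is Hausdorff because $G$ and $Z$ are. Smoothness of the second and third shows that multiplication and inversion are smooth in this atlas. So $\widehat G$ is a central Lie group extension of $G$ by $Z$.

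### Step 4. The Lie algebra

Take $\sigma(x)=\langle r_x\rangle$. For $x,y$ near $0$, the straight-line homotopy
$$H_{x,y}(s,t)=(1-s)\,r_{xy}(t)+s\,(r_x*r_y)(t)$$
is defined in $U_0$. Here $xy$ is the group product. Put $f(x,y)=\operatorname{area}H_{x,y}$. By (3),
$$\sigma(x)\sigma(y)=e(f(x,y))\,\sigma(xy).\tag{6}$$

By (B), we have $H_{\varepsilon X,\varepsilon Y}=\varepsilon(\lambda X+\mu Y)+O(\varepsilon^2)$, where
$$\lambda=(1-s)\phi(t)+s\phi(2t),\qquad \mu=(1-s)\phi(t)+s\phi(2t-1).$$
This is a Taylor expansion of a smooth function of $(\varepsilon,s,t)$, so it may be differentiated in $s$ and $t$. Since $\Omega$ equals $\tau$ at the origin,
$$f(\varepsilon X,\varepsilon Y)=\varepsilon^2\,\tau(X,Y)\int_{[0,1]^2}d\lambda\wedge d\mu+O(\varepsilon^3).$$
By Stokes' theorem, the integral is
$$\int_{s=1}\lambda\,d\mu-\int_{s=0}\lambda\,d\mu=1-\tfrac12=\tfrac12.$$

In the coordinates $(w,x)\mapsto e(w)\sigma(x)$ near the identity of $\widehat G$, equation (6) reads
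$$(w,x)(w',y)=\big(w+w'+f(x,y),\,xy\big).$$
The quadratic term of $f$ is $\frac12\tau$. By (B), the bracket is therefore $(\tau(X,Y),[X,Y])$. This proves part 1.

### Step 5. The abelian extension

Give $W$ the subspace topology. The action $G\times W\to W$ is continuous, and its derivative at $(g,w)$ in the direction $(gX,w')$ is $g.(X.w+w')\in W$. By induction on the order of differentiability, this formula shows that the action is smooth. Hence $A=W/\Pi$ is a smooth $G$-module, and $G$ fixes its subgroup $Z$ pointwise. We write $A$ multiplicatively.

The antidiagonal $\{(z,z^{-1})\}$ is central in $A\rtimes\widehat G$. Over the domain of a path section $\sigma$, every element of $\widehat G_{\rm ab}$ is uniquely of the form $\alpha\,\sigma(x)$ with $\alpha\in A$. The group operations are
$$\alpha\sigma_1(x)\cdot\beta\sigma_2(y)=\alpha\,(x.\beta)\,\sigma_1(x)\sigma_2(y),\qquad (\alpha\sigma_1(x))^{-1}=(x^{-1}.\alpha^{-1})\,\sigma_1(x)^{-1}.$$
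So the same smooth functions (5) make $\widehat G_{\rm ab}$ a Lie group extension of $G$ by $A$. This is the quotient Lie group structure, since in these coordinates the quotient map is $(\alpha,z,x)\mapsto(\alpha z,x)$.

Near the identity, in coordinates from $W\times\mathfrak g$, the product is
$$(w,x)(w',y)=\big(w+x.w'+f(x,y),\,xy\big).$$
By (B), the Lie algebra is $W\rtimes_\tau\mathfrak g$. Finally, (1) gives
$$X.JY-Y.JX+\omega_{\mathfrak g}(X,Y)=X.JY=\tau(X,Y)+J[X,Y].$$
This says that $(w,X)\mapsto(w+JX,X)$ is an equivalence of extensions from $W\rtimes_\tau\mathfrak g$ to $W\rtimes_{\omega_{\mathfrak g}}\mathfrak g$. This proves part 2. ∎

## 4. Two remarks

**The module $V_\omega$.** The space $V_\omega$ contains $\mathfrak z+J(\mathfrak g)$, and it is $\mathfrak g$-invariant by (2). Since $X.(g.v)=g.\big((\operatorname{Ad}(g)^{-1}X).v\big)$, part 2 always applies to the linear span of $G.V_\omega$. This span equals $V_\omega$ exactly when the semidirect product in [NV] is defined. Part 2 also always applies to $W=V$.

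To see that $G$ need not preserve $V_\omega$, take
$$V=C^\infty(\mathbb R^2),\qquad \omega=dx\wedge dy,\qquad \mathfrak h=\mathbb R\,\partial_x\oplus\mathbb R[x]\exp(-x^2)\,\partial_y.$$
Let $G=\mathbb R$ act by translation in $x$, with $\zeta(1)=\partial_x$ and $J(1)=y$. This is an abstract hamiltonian action with $\Pi=0$. Since $\mathfrak h$ spans every tangent space,
$$V_\omega=\{cy+h(x): c\in\mathbb R,\ h'\in\mathbb R[x]\exp(-x^2)\}.$$
This space contains $\exp(-x^2)$ but not its translate $\exp(-(x+1)^2)$.

**General central extensions.** Steps 1–4 use only the following hypotheses: $V$ is a smooth $G$-module, $\mathfrak z\subseteq V^G$ is Mackey complete, $\tau(X,Y)=X.JY-J[X,Y]$ is alternating and $\mathfrak z$-valued, and $\Pi\subseteq\mathfrak z$ is a discrete subgroup containing the periods of $\tau$.

Now let $\mathfrak z\times_\tau\mathfrak g$ be any central extension by a Mackey complete space, with discrete period group. Suppose that the adjoint action of $\mathfrak g$ on it integrates to a smooth linear action of $G$. Then the hypotheses hold with $V=\mathfrak z\times_\tau\mathfrak g$ and $JX=(0,X)$. So the same four steps also reprove Neeb's theorem [N02] that such an extension integrates.

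## References

[GN] H. Glöckner, K.-H. Neeb, *Infinite-Dimensional Lie Groups*, arXiv:2602.12362.

[H] P. Hekmati, Integrability criterion for abelian extensions of Lie groups, *Proc. Amer. Math. Soc.* 138 (2010), 4137–4148.

[IZ] P. Iglesias-Zemmour, Geometric quantization by paths, Parts I and II, arXiv:2508.11337 and arXiv:2512.24627.

[Mi] J. Milnor, Remarks on infinite-dimensional Lie groups, in *Relativité, groupes et topologie II* (Les Houches, 1983), North-Holland, 1007–1057.

[N96] K.-H. Neeb, A note on central extensions of Lie groups, *J. Lie Theory* 6 (1996), 207–213.

[N02] K.-H. Neeb, Central extensions of infinite-dimensional Lie groups, *Ann. Inst. Fourier* 52 (2002), 1365–1442.

[N04] K.-H. Neeb, Abelian extensions of infinite-dimensional Lie groups, *Travaux Math.* 15 (2004), 69–194.

[NV] K.-H. Neeb, C. Vizman, An abstract setting for hamiltonian actions, arXiv:0802.3360.

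[PS] A. Pressley, G. Segal, *Loop Groups*, Clarendon Press, Oxford, 1986.

[TL] V. Toledano Laredo, Positive energy representations of the loop groups of non simply connected Lie groups, arXiv:math/0106196.

[TW] G. M. Tuynman, W. A. J. J. Wiegerinck, Central extensions and physics, *J. Geom. Phys.* 4 (1987), 207–258.

[V] C. Vizman, The path group construction of Lie group extensions, *J. Geom. Phys.* 58 (2008), 860–873.

[WZ] C. Wockel, C. Zhu, Integrating central extensions of Lie algebras via Lie 2-groups, arXiv:1204.5583.
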